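\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\db}{\overline{\partial}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}^{1}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Affine $ADE$ bundles over surfaces with $p_{g}=0$:\\
a proof by reduction to $\mathfrak{sl}_{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Leung showed that the affine Lie algebra bundle attached to a Kodaira
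curve in a surface with $p_{g}=0$ has deformations which are trivial on all
components of the curve. We give a short proof of their theorem which treats
all types and all components at once and does not use the finite $ADE$ case.

We also show that the converse half of their triviality criterion depends on
the higher order terms of the deformation, and we choose these terms so that
it holds.
\end{abstract}

\section{Introduction}

Let $C=\cup C_{i}$ be a configuration of $(-2)$-curves in a compact complex
surface $X$, whose intersection matrix is minus the Cartan matrix of a finite
or affine Lie algebra. Each root $\alpha$ is then a divisor on $X$, and
twisting the root spaces by the line bundles $O(\alpha)$ produces a Lie
algebra bundle $\E_{0}$. It is non-trivial on $C_{i}$, where the summand
$O(-C_{i})$ has degree $2$. One asks for a deformation of $\E_{0}$ which is
trivial on every $C_{i}$.

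For resolutions of singular del Pezzo surfaces, Friedman and Morgan \cite{FM}
found such a deformation by lifting a torus bundle to a Borel subgroup. They
deduced triviality from rigidity, using bundles over an anti-canonical
elliptic curve. Derenthal and Hoffmann \cite{DH} extended the construction to
families.

For an $ADE$ curve in any surface with $p_{g}=0$, the problem was solved by
Chen and Leung \cite{CL1}. Their proof goes type by type. It uses minuscule
representations with their invariant quadratic, cubic and quartic forms, and
it reduces $E_{8}$ to $A_{7}$ and $D_{7}$.

For Kodaira curves, the answer is the main theorem of their paper
\cite[Theorem 1]{CL2}; see also the survey \cite[\S 10]{CL3}. We prove it in
the following form.

\begin{theorem}
\label{main}$($Lemma \ref{coh}, Propositions \ref{extend} and \ref{trivial}$)$
Let $C=\cup_{i=0}^{r}C_{i}$ be a Kodaira curve of type $\hg$ in a compact
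complex surface $X$ with $p_{g}=0$. Any $\db$-closed forms
$\varphi_{C_{i}}\in\Omega^{0,1}(X,O(C_{i}))$, $0\leq i\leq r$, are the simple
root components of a form $\varphi=(\varphi_{\alpha})_{\alpha>0}$ such that

$(i)$ $\db_{\varphi}:=\db+\ad\varphi$ is a holomorphic structure on $\E_{0}$,
giving a bundle $\E_{\varphi}$;

$(ii)$ $\db_{\varphi}$ is a derivation of the Lie bracket;

$(iii)$ for each $i$, the restriction $\E_{\varphi}|_{C_{i}}$ is trivial if
and only if the class
$[\varphi_{C_{i}}|_{C_{i}}]\in H^{1}(C_{i},O_{C_{i}}(C_{i}))\cong\mathbb{C}$
is non-zero.

\noindent Moreover,

$(iv)$ for each $i$, some class in $H^{1}(X,O(C_{i}))$ has non-zero
restriction to $C_{i}$.

\noindent Part $(ii)$ and the ``if'' half of $(iii)$ hold for every $\varphi$
satisfying $(i)$.
\end{theorem}

Two points left implicit in \cite{CL2} have to be made precise. First, the
recursion which defines $\varphi$, there as here, runs over infinitely many
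roots. So $\E_{0}$ is understood to be completed in the direction of the
positive roots. Second, $\varphi$ is not determined by the $\varphi_{C_{i}}$,
and the ``only if'' half of $(iii)$ is false for some choices of $\varphi$. It
can therefore be asserted only for a suitable choice, as above. Examples
\ref{ex1} and \ref{ex2} show that neither point can be ignored.

The proof in \cite{CL2}, the only one we know of, applies the $ADE$ theorem of
\cite{CL1} to $C_{1},\dots,C_{r}$. It reaches $C_{0}$ by showing that the
bundle is independent of the choice of extended root, and by a separate block
matrix computation for $\widehat{E}_{8}$. We replace all of this, including
the $ADE$ theorem, by one observation. Grade $\hg$ by giving degree $0$ to
$C_{i}$ and degree $1$ to the other simple roots. Each graded piece is then a
finite dimensional $\mathfrak{sl}_{2}$-module. Hence on $C_{i}$ the graded
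pieces of $\E_{\varphi}$ are sums of symmetric powers of one rank two bundle,
and if $[\varphi_{C_{i}}|_{C_{i}}]\neq0$ this bundle is trivial by the Euler
sequence.

Several ingredients are borrowed. Lemma \ref{coh}, the proof of $(ii)$, the
induction on roots, the Euler sequence in type $A_{1}$, and the splitting of
successive extensions by $H^{1}(\PP,O)=0$ all appear in \cite{CL1}\cite{CL2};
the induction is already in \cite{FM}. The pairs and the triple of line
bundles in the $\widehat{E}_{8}$ computation of \cite{CL2} are instances of
our $\mathfrak{sl}_{2}$-modules. Passing to the minimal parabolic of a simple
root is a classical device for bundles over $\PP$, see for instance \cite{MT}.
What we add is the use of this grading for $\E_{\varphi}$, the choice of
$\varphi$ which gives the converse, and the two examples.

Section 2 defines the bundles and section 3 proves Theorem \ref{main}.
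Section 4 contains the examples, which the proof does not use. The appendix
checks the facts about $\hg$ that we need. The results of \cite{CL2} on
blowups of $\mathbb{P}^{2}$ are a separate topic and are not treated here.

Notations: $\db$ is the standard operator on a sum of holomorphic line
bundles, and $\sigma_{i}$ is the canonical section of $O(C_{i})$, vanishing on
$C_{i}$. The height of $\alpha=\sum a_{i}C_{i}$ is $\sum a_{i}$.

\section{Affine $ADE$ bundles attached to Kodaira curves}

\subsection{Kodaira curves and their roots}

Let $\g$ be a simple Lie algebra of type $ADE$ and rank $r\geq1$, and let
$\hg=\g[t,t^{-1}]\oplus\mathbb{C}c$ be its affine Lie algebra.

\begin{definition}
A Kodaira curve of type $\hg$ is a union $C=\cup_{i=0}^{r}C_{i}$ of smooth
rational curves in $X$ such that $(-C_{i}\cdot C_{j})$ is the Cartan matrix of
$\hg$.
\end{definition}

No transversality is required, so Kodaira's types $III$ and $IV$ are included.
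(An irreducible nodal or cuspidal fiber would have $\g=0$ and is not
considered.)

We identify the root lattice of $\hg$ with the group of divisors
$Q=\bigoplus\mathbb{Z}C_{i}$, the $C_{i}$ being the simple roots. The null
root is a divisor $F=\sum n_{i}C_{i}$ with $n_{i}>0$ and $F\cdot C_{i}=0$ for
all $i$. Let $\Phi$ be the finite root system of $\g$. We use the following
facts (Appendix).

(a) $\hg=\bigoplus_{\alpha\in Q}\hg_{\alpha}$ is a graded Lie algebra with
finite dimensional pieces. Its roots are the real roots $\gamma+nF$
$(\gamma\in\Phi$, $n\in\mathbb{Z})$, which include the $C_{i}$, and the
imaginary roots $nF$ $(n\neq0)$. No root has coefficients of both signs.

(b) If $\beta$ is a real root, its only multiples which are roots are
$\pm\beta$. There is an $\mathfrak{sl}_{2}$-triple
$(e_{\beta},h_{\beta},f_{\beta})$ with $\hg_{\beta}=\mathbb{C}e_{\beta}$ and
$\hg_{-\beta}=\mathbb{C}f_{\beta}$, and $h_{\beta}$ acts on $\hg_{\alpha}$ by
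the scalar $-\alpha\cdot\beta$.

\subsection{The bundles $\E_{0}$ and $\E_{\varphi}$}

Put $L_{\alpha}:=\hg_{\alpha}\otimes O(\alpha)$, and identify $L_{C_{i}}$ with
$O(C_{i})$ by means of $e_{C_{i}}$. Define
\[
\E_{0}:=\bigoplus_{\alpha<0}L_{\alpha}\ \oplus\ L_{0}\ \oplus\
\prod_{\alpha>0}L_{\alpha}.
\]
Thus a smooth section is a formal sum of smooth sections of the $L_{\alpha}$
in which only finitely many negative roots occur. The bracket of $\hg$ and the
multiplication $O(\alpha)\otimes O(\beta)\to O(\alpha+\beta)$ make $\E_{0}$ a
holomorphic Lie algebra bundle with fiber $\g((t))\oplus\mathbb{C}c$. It is
the completion of the bundle $\E_{0}^{\hg}$ of \cite{CL2}.

\begin{definition}
For $\varphi=(\varphi_{\alpha})_{\alpha>0}$ with
$\varphi_{\alpha}\in\Omega^{0,1}(X,L_{\alpha})$, let $\E_{\varphi}$ be $\E_{0}$
with the operator $\db_{\varphi}:=\db+\sum_{\alpha>0}\ad\varphi_{\alpha}$. This
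operator is a holomorphic structure if $\db_{\varphi}^{2}=0$. We call
$\E_{\varphi}$ trivial on $C_{i}$ if a smooth isomorphism of
$\E_{\varphi}|_{C_{i}}$ with the product bundle carries $\db_{\varphi}$ to
$\db$.
\end{definition}

The Jacobi identity gives, for every $\varphi$,
\begin{equation}
\db_{\varphi}[s,s']=[\db_{\varphi}s,s']+[s,\db_{\varphi}s'],\qquad
\db_{\varphi}^{2}=\ad\bigl(\db\varphi+\tfrac12[\varphi,\varphi]\bigr).
\label{jacobi}
\end{equation}

\section{Deformations of $\E_{0}$ and their restrictions to the $C_{i}$}

From now on $p_{g}(X)=0$.

\subsection{Construction of $\varphi$}

\begin{lemma}
\label{coh}For every divisor $D\geq0$ we have $H^{2}(X,O(D))=0$, and there is
an exact sequence
\[
H^{1}(X,O(D))\overset{\sigma_{i}}{\longrightarrow}H^{1}(X,O(D+C_{i}))
\longrightarrow H^{1}(C_{i},O_{C_{i}}(D+C_{i}))\longrightarrow0.
\]
\end{lemma}

\begin{proof}
The Serre dual of $H^{2}(X,O(D))$ is
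$H^{0}(X,K_{X}(-D))\subset H^{0}(X,K_{X})=0$. Now take the cohomology of
$0\to O(D)\to O(D+C_{i})\to O_{C_{i}}(D+C_{i})\to0$.
\end{proof}

\begin{proposition}
\label{extend}Let $\varphi_{C_{0}},\dots,\varphi_{C_{r}}$ be $\db$-closed, and
put $J:=\{j:[\varphi_{C_{j}}|_{C_{j}}]=0\}$. These forms extend to a $\varphi$
with $\db_{\varphi}^{2}=0$ such that $\E_{\varphi}$ is non-trivial on $C_{j}$
for every $j\in J$.
\end{proposition}

When $J=\varnothing$, the proof is just the recursion (\ref{mc}) below, with
$\psi=\varphi$. In general we first divide by the equations of the curves
$C_{j}$, $j\in J$.\medskip

\begin{proof}
For $j\in J$, Lemma \ref{coh} with $D=0$ lets us write
$\varphi_{C_{j}}=\sigma_{j}\psi_{C_{j}}+\db u_{j}$, with $\psi_{C_{j}}$ closed
and $u_{j}$ a smooth section of $L_{C_{j}}$. For $i\notin J$ put
$\psi_{C_{i}}:=\varphi_{C_{i}}$ and $u_{i}:=0$. For a positive root
$\alpha=\sum a_{i}C_{i}$ set
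\[
\alpha':=\sum_{i\notin J}a_{i}C_{i}\geq0,\qquad
\sigma^{\alpha}:=\prod_{j\in J}\sigma_{j}^{a_{j}}.
\]
By induction on the height of $\alpha$, choose
$\psi_{\alpha}\in\Omega^{0,1}(X,\hg_{\alpha}\otimes O(\alpha'))$ for the
non-simple positive roots so that
\begin{equation}
\db\psi_{\alpha}=-\tfrac12\sum_{\beta+\gamma=\alpha}[\psi_{\beta},\psi_{\gamma}].
\label{mc}
\end{equation}
This is possible because the right side is a $(0,2)$-form on a surface, hence
closed, and $H^{2}(X,O(\alpha'))=0$. Multiplying (\ref{mc}) by
$\sigma^{\alpha}=\sigma^{\beta}\sigma^{\gamma}$, we see that
$\theta:=(\sigma^{\alpha}\psi_{\alpha})_{\alpha>0}$ satisfies
$\db\theta+\frac12[\theta,\theta]=0$. So $\db_{\theta}^{2}=0$.

Let $j\in J$. If $a_{j}>0$, then $\theta_{\alpha}$ vanishes on $C_{j}$. If
$a_{j}=0$, then $\alpha-C_{j}$ has coefficients of both signs, so
$\ad\theta_{\alpha}$ kills $L_{-C_{j}}$. Hence
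$L_{-C_{j}}|_{C_{j}}\cong O_{\PP}(2)$ is a holomorphic sub-bundle of
$\E_{\theta}|_{C_{j}}$. It has a non-zero holomorphic section with a zero,
whereas holomorphic sections of a product bundle over $\PP$ are constant. So
$\E_{\theta}$ is non-trivial on $C_{j}$.

It remains to restore the exact terms $\db u_{j}$. Put $u:=\sum u_{i}$. Since
$\ad u$ raises heights, $e^{\ad u}$ is a well defined smooth automorphism of
$\E_{0}$, and the usual gauge transformation formula reads
\[
e^{-\ad u}\circ\db_{\theta}\circ e^{\ad u}=\db_{\varphi},\qquad
\varphi:=e^{-\ad u}\theta+\sum_{n\geq0}\frac{(-\ad u)^{n}}{(n+1)!}\,\db u.
\]
Thus $\db_{\varphi}^{2}=0$ and $\E_{\varphi}\cong\E_{\theta}$. The simple root
components of $\varphi$ are $\theta_{C_{i}}+\db u_{i}$, which are the given
forms.
\end{proof}

\subsection{Trivialization for $\mathfrak{sl}_{2}$-modules}

Fix $\omega\in\Omega^{0,1}(\PP,O(-2))$, and let $e,h,f$ be the standard basis
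of $\mathfrak{sl}_{2}$. To a finite dimensional $\mathfrak{sl}_{2}$-module $M$
with weight spaces $M_{w}$ we attach the holomorphic bundle
\[
V_{\omega}(M):=\Bigl(\bigoplus_{w}M_{w}\otimes O_{\PP}(-w),\ \db+\omega e\Bigr).
\]

\begin{lemma}
\label{sl2}If $[\omega]\neq0$ in $H^{1}(\PP,O(-2))$, then $V_{\omega}(M)$ is
trivial for every $M$.
\end{lemma}

\begin{proof}
The construction $V_{\omega}$ commutes with direct sums and symmetric powers,
and $M$ is a direct sum of symmetric powers of $\mathbb{C}^{2}$. So we may
take $M=\mathbb{C}^{2}$. Then $V_{\omega}(M)$ is the extension of $O(1)$ by
$O(-1)$ with class $[\omega]$. As $H^{1}(\PP,O(-2))$ is one dimensional, all
non-split extensions have isomorphic middle terms, and the Euler sequence
$0\to O(-1)\to O^{\oplus2}\to O(1)\to0$ is one of them.
\end{proof}

\subsection{Trivialization in the affine $ADE$ cases}

Fix $i$ and identify $C_{i}$ with $\PP$. Choose an isomorphism
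$O(C_{j})|_{C_{i}}\cong O_{\PP}(C_{j}\cdot C_{i})$ for each $j$. Taking tensor
products we get isomorphisms
\begin{equation}
O(\alpha)|_{C_{i}}\cong O_{\PP}(\alpha\cdot C_{i}),\qquad\alpha\in Q,
\label{restr}
\end{equation}
compatible with multiplication.

\begin{proposition}
\label{trivial}For any $\varphi$ with $[\varphi_{C_{i}}|_{C_{i}}]\neq0$, the
bundle $\E_{\varphi}$ is trivial on $C_{i}$.
\end{proposition}

\begin{proof}
Put $d(\sum a_{j}C_{j}):=\sum_{j\neq i}a_{j}$ and
\[
M^{k}:=\bigoplus_{d(\alpha)=k}\hg_{\alpha},\qquad
G^{k}:=\bigoplus_{d(\alpha)=k}L_{\alpha}|_{C_{i}}.
\]
Since $d(F)>0$, each $M^{k}$ is finite dimensional by (a), and the sections of
$\E_{0}|_{C_{i}}$ are the formal sums $\sum_{k\geq k_{0}}s_{k}$ of sections of
the $G^{k}$. The only positive root with $d=0$ is $C_{i}$. So on $C_{i}$ we
have
\[
\db_{\varphi}=(\db+\ad\varphi_{C_{i}})+A_{1}+A_{2}+\cdots,\qquad
A_{m}:=\sum_{d(\alpha)=m}\ad\varphi_{\alpha},
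\]
where the first term preserves $G^{k}$ and $A_{m}$ maps $G^{k}$ to $G^{k+m}$.

The $\mathfrak{sl}_{2}$-triple of $C_{i}$ preserves $M^{k}$, and
$\hg_{\alpha}$ has weight $-\alpha\cdot C_{i}$ by (b). Write
$\varphi_{C_{i}}|_{C_{i}}=\omega e_{C_{i}}$. Then (\ref{restr}) gives
\[
(G^{k},\ \db+\ad\varphi_{C_{i}})\cong V_{\omega}(M^{k}),
\]
which is trivial by Lemma \ref{sl2}. In global holomorphic frames of these
bundles, $\db_{\varphi}=\db+\sum_{m\geq1}A_{m}$, and each block
$G^{k}\to G^{k+m}$ of $A_{m}$ is a finite matrix of ordinary $(0,1)$-forms on
$\PP$.

Every such form is $\db$-exact. Starting from $g_{0}=1$, we can therefore
solve
\[
\db g_{n}=-\sum_{m=1}^{n}A_{m}g_{n-m}\qquad(n\geq1),
\]
entry by entry, for smooth maps $g_{n}:G^{k}\to G^{k+n}$, $k\in\mathbb{Z}$.
The map $g=1+g_{1}+g_{2}+\cdots$ and its inverse $\sum_{n\geq0}(1-g)^{n}$ act
on sections by sums which are finite in each degree. The equations say that
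$\db_{\varphi}\circ g=g\circ\db$, so $g$ is a trivialization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\varphi$ from Proposition \ref{extend}. This gives $(i)$ and the ``only
if'' half of $(iii)$. For every $\varphi$, part $(ii)$ is (\ref{jacobi}) and
the ``if'' half of $(iii)$ is Proposition \ref{trivial}. Part $(iv)$ is Lemma
\ref{coh} with $D=0$.
\end{proof}

\begin{remark}
In a trivialization over $C_{i}$, the bracket of two constant sections is
holomorphic by $(\ref{jacobi})$, hence constant. So Proposition \ref{trivial}
trivializes $\E_{\varphi}|_{C_{i}}$ as a Lie algebra bundle.
\end{remark}

\section{Two examples}

Both examples exist for every $X$ and $C$ as in Theorem \ref{main}. By Lemma
\ref{coh} with $D=F$, there is a closed form
$\eta\in\Omega^{0,1}(X,L_{C_{i}+F})$ with $[\eta|_{C_{i}}]\neq0$.

\begin{example}
\label{ex1}The ``only if'' half of $(iii)$ fails for some $\varphi$ satisfying
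$(i)$.
\end{example}

Put $\beta:=C_{i}+F$ and take $\varphi:=\eta$, so that all $\varphi_{C_{j}}$
are zero. As $2\beta$ is not a root, $\db_{\varphi}^{2}=0$. Decompose $\hg$
into the strings $M=\bigoplus_{n}\hg_{\alpha+n\beta}$. These are modules for
the $\mathfrak{sl}_{2}$-triple of $\beta$, in which $\hg_{\alpha}$ has weight
$-\alpha\cdot\beta=-\alpha\cdot C_{i}\in[-2,2]$. In particular a string has at
most three terms.

Write $\eta|_{C_{i}}=\omega e_{\beta}$. On $C_{i}$, the operator
$\db_{\varphi}$ preserves the summand belonging to each string $M$ and makes
it $V_{\omega}(M)$, which is trivial by Lemma \ref{sl2}. These trivializations
change heights by a bounded amount, so they extend to the completion. Hence
$\E_{\varphi}$ is trivial on $C_{i}$, with or without completion, although
$\varphi_{C_{i}}=0$.

\begin{example}
\label{ex2}Without completion, the ``if'' half of $(iii)$ can fail even when
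$\varphi$ is a finite sum.
\end{example}

Let $i\neq0$ and take $\varphi:=\varphi_{C_{i}}+\eta$, with $\varphi_{C_{i}}$
closed and $[\varphi_{C_{i}}|_{C_{i}}]\neq0$. No $2C_{i}+nF$ is a root, so
$\db_{\varphi}^{2}=0$, and $\db_{\varphi}$ preserves the direct sum
$\bigoplus L_{\alpha}$. Using (\ref{restr}), write
$\varphi|_{C_{i}}=(\omega_{0}+t\omega_{1})e_{C_{i}}$. Choose
$\lambda\in\mathbb{C}^{*}$ so that $\omega:=\omega_{0}+\lambda\omega_{1}$ is
exact.

Setting $t=\lambda$ and $c=0$ maps
$(\bigoplus L_{\alpha}|_{C_{i}},\db_{\varphi})$ holomorphically onto
$V_{\omega}(\g)\cong V_{0}(\g)$, which has $O_{\PP}(-2)$ as a direct summand.
So the uncompleted bundle is not generated by its holomorphic sections over
$C_{i}$, and it is not trivial there.

\section{Appendix}

We check (a) and (b) from the loop realization of $\hg$ \cite[Chapter 7]{Kac}.
With $\kappa$ the Killing form of $\g$, the element $c$ is central and
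\[
[xt^{n},yt^{m}]=[x,y]t^{n+m}+n\delta_{n+m,0}\,\kappa(x,y)c.
\]
Let $\mathfrak{h}$ be a Cartan subalgebra of $\g$. Number the curves so that
$C_{1},\dots,C_{r}$ are the simple roots of $\g$ and $F=C_{0}+\alpha_{0}$,
where $\alpha_{0}$ is the highest root of $\g$. The grading is
\[
\hg_{\gamma+nF}=\g_{\gamma}t^{n}\ \ (\gamma\in\Phi),\qquad
\hg_{nF}=\mathfrak{h}t^{n}\ \ (n\neq0),\qquad
\hg_{0}=\mathfrak{h}\oplus\mathbb{C}c.
\]
Since $\alpha_{0}\pm\gamma\geq0$ for all $\gamma\in\Phi$, a root with $n>0$
(resp. $n<0$) has non-negative (resp. non-positive) coefficients. The roots
with $n=0$ are those of $\g$. This gives (a).

Every root has square $-2$ or $0$, which gives the first assertion of (b). For
$\beta=\gamma+nF$, take an $\mathfrak{sl}_{2}$-triple
$(e_{\gamma},h_{\gamma},f_{\gamma})$ of $\gamma$ in $\g$ and put
$e_{\beta}:=e_{\gamma}t^{n}$, $f_{\beta}:=f_{\gamma}t^{-n}$. Then
$h_{\beta}:=[e_{\beta},f_{\beta}]$ differs from $h_{\gamma}$ by a multiple of
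$c$. So it acts on $\hg_{\alpha}$ by $-\alpha\cdot\gamma=-\alpha\cdot\beta$.

\begin{thebibliography}{9}

\bibitem{CL1} Y. Chen and N.C. Leung, \textit{$ADE$ bundles over surfaces with
$ADE$ singularities}, Int. Math. Res. Not. (2014); arXiv:1209.4979.

\bibitem{CL2} Y. Chen and N.C. Leung, \textit{Affine $ADE$ bundles over
complex surfaces with $p_{g}=0$}, arXiv:1303.5578. Published as
\textit{Affine $ADE$ bundles over surfaces with $p_{g}=0$}, Math. Z. (2016).
Our references and comments concern the arXiv text.

\bibitem{CL3} Y. Chen and N.C. Leung, \textit{$ADE$ bundles over surfaces},
SIGMA 18 (2022), 087, 21 pages.

\bibitem{DH} U. Derenthal and N. Hoffmann, \textit{Degeneration of torsors
over families of del Pezzo surfaces}, arXiv:1601.00685.

\bibitem{FM} R. Friedman and J.W. Morgan, \textit{Exceptional groups and del
Pezzo surfaces}, Contemp. Math. 312 (2002), 101--116.

\bibitem{Kac} V.G. Kac, \textit{Infinite dimensional Lie algebras}, third
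edition, Cambridge University Press, 1990.

\bibitem{MT} J. Martens and M. Thaddeus, \textit{Variations on a theme of
Grothendieck}, arXiv:1210.8161.

\end{thebibliography}

\end{document}
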